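\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Lieb-Schultz-Mattis and the energy-momentum spectrum]{A Lieb-Schultz-Mattis Theorem for the Energy-Momentum Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite-range quantum spin models of length $L$, in any dimension, with a conserved charge and non-integer charge per cross-section, we prove the following alternative. Either the gap above the ground state is smaller than every power of $1/L$, or at all but a vanishing fraction of the momenta $\pm k$ there is an excitation of energy at most $u|k|$. Here $u$ is any number larger than the Lieb-Robinson velocity, and this threshold is optimal. The quantitative version contains the gap bound $(C\log L)/L$ of Hastings and of Nachtergaele and Sims, and yields Weyl-type bounds for the higher levels. We also show that the condition on the charge is necessary for any such theorem whose constants are independent of the on-site dimension.
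\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Lieb, Schultz, and Mattis \cite{LSM} and Affleck and Lieb \cite{AL} showed that a half-integer spin chain of length $L$ has an excitation of energy $O(1/L)$. The argument was extended to general fillings in \cite{OYA}, and Oshikawa \cite{O} proposed a higher-dimensional version based on flux insertion. The multi-dimensional theorem is due to Hastings \cite{H04} and, in the rigorous form from which we start, to Nachtergaele and Sims \cite{NS}. It states that, when every cross-section carries half-integer spin, the gap $\gamma$ above the ground state satisfies
\begin{equation}\label{eq:NS}
\gamma\le C\,\frac{\log L}{L}.
\end{equation}
For later developments, including long-range interactions, see \cite{ZC}.

The physical picture behind (\ref{eq:NS}) says considerably more. A system of this kind should either have several ground states with an extremely small splitting, as in a dimerized or topologically ordered phase, or have a whole branch of gapless excitations. The inequality (\ref{eq:NS}) produces one excited state. It would allow, for example, a single level at height $1/L$ followed by a gap of order one.

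Parts of this picture are known under additional hypotheses. Hastings \cite{H05} constructed states with exponentially small excitation energy, assuming that the charge and the current have negligible matrix elements between the ground state and all other states below a fixed energy. Bachmann, Bols, De Roeck, and Fraas \cite{BBDF2} proved that the number of states below a uniform gap is a multiple of the denominator of the charge per cross-section. On the gapless side, linear bounds on the dispersion relation have been derived from long-range order, as in \cite{Mo}.

We prove the alternative with no hypothesis on the spectrum, on matrix elements, or on order. We consider the part of energy-momentum space that lies below the Lieb-Robinson cone. If excitations are missing there for a fixed fraction of the momenta $|k|\le\kappa$, then $\gamma$ is exponentially small in $\kappa L$. When $\kappa$ is a small multiple of $\gamma$ they are missing for all these momenta, and this special case is (\ref{eq:NS}).

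It is also natural to ask whether, on a torus, the condition on the cross-section can be replaced by a condition on the unit cell. Hastings conjectured that it can \cite{H05}. The constants in \cite{H05,NS}, like ours, do not involve the dimension of the single-site Hilbert space. We show that with this uniformity the answer is negative, and we determine exactly which charges are compatible with a unique gapped ground state.

\subsection{Setup and main results}

Let $\T=\Z_{L_1}\times\cdots\times\Z_{L_d}$ and $L=\min_jL_j$. Each \emph{cell} $x\in\T$ carries a copy of one finite-dimensional Hilbert space, and $T_x$ denotes translation by $x$. The integer $d\ge1$ counts only the directions in which translation invariance is used. A cell may contain many spins, for instance a whole cross-section. The \emph{momenta} are the points of $\prod_j(2\pi/L_j)\Z$, taken modulo $2\pi\Z^d$. For a cell or a momentum, $|\cdot|$ is the Euclidean length of a shortest representative. The following conditions involve an integer $R\ge1$ and numbers $\mu,v>0$ and $M\ge\max(2,|\T|)$.

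\medskip\noindent
\emph{Condition H1:} The Hamiltonian is $H=\sum_xh_x$ with $h_x=T_xh_0T_x^*$, where $h_0=h_0^*$ is supported in $\{|x|\le R\}$ and $\|h_0\|\le M$.

\medskip\noindent
\emph{Condition H2:} There are charges $\rho_x=T_x\rho_0T_x^*$, where $\rho_0=\rho_0^*$ acts on the cell $0$, has integer eigenvalues, and satisfies $\|\rho_0\|\le M$. The total charge $\sum_x\rho_x$ commutes with $h_0$.

\medskip\noindent
\emph{Condition H3:} Let $\alpha_t(A)=e^{itH}Ae^{-itH}$. If $A$ is supported in $\{|x|\le2R\}$ and commutes with the total charge, and $B$ is supported in $\{|x|\ge r\}$ with $r\ge0$, then
\[
\|[\alpha_t(A),B]\|\le M\|A\|\|B\|e^{-\mu(r-v|t|)}\qquad(t\in\R).
\]

\medskip\noindent
\emph{Condition H4:} We work in the eigenspace $\mathcal H_Q$ of the total charge for an eigenvalue $Q$ such that $\nu=Q/L_1$ is not an integer.

\medskip
Condition H3 is the Lieb-Robinson bound \cite{LR}. For a finite-range lattice interaction of bounded strength it holds with $\mu$ and $v$ independent of the volume and of the on-site dimension, and with $M$ polynomial in the number of sites; see \cite[Theorem 5.1]{NS}.

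Let $q\ge2$ be the denominator of $\nu$ in lowest terms. It divides $\dim\mathcal H_Q$, since the trace over $\mathcal H_Q$ of the charge of a cross-section is the integer $\nu\dim\mathcal H_Q$. Choose an orthonormal basis of $\mathcal H_Q$ with
\[
H\psi_a=E_a\psi_a,\qquad T_x\psi_a=e^{-ik_a\cdot x}\psi_a,\qquad E_0\le E_1\le\cdots,
\]
and let $\gamma=E_1-E_0$. When $\gamma>0$, define
\begin{equation}\label{eq:edge}
\cE(k)=\min\{E_a-E_0:\ a\ge1,\ k_a-k_0=\pm k,\ \langle\psi_a,\rho_0\psi_0\rangle\ne0\},
\end{equation}
with $\min\emptyset=\infty$. This is the lower edge of the dynamical structure factor of the charge. If $H$ and $\rho_0$ are real in a product basis, complex conjugation shows that both signs in (\ref{eq:edge}) occur.

Fix $u>v$, and call $k$ \emph{exceptional} if $\cE(k)>u|k|$. By charge conservation, $k=0$ is always exceptional. The letters $C$ and $c$ denote positive constants that depend only on $d,R,\mu,v,u$ and may change from line to line.

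\begin{thm}\label{thm:main}
Assume H1--H4 and $\gamma>0$. Let $0<\kappa\le\pi$, and let $\eta$ be the fraction of the momenta with $|k|\le\kappa$ that are exceptional. Then
\begin{equation}\label{eq:main}
\gamma\le M^C\exp\left(-\frac{c\,\eta\,\kappa L}{\log^{2d}(e/\eta)}\right).
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}
Under the same assumptions, put $\cL=\log M+\max(0,\log(1/\gamma))$.
\begin{enumerate}
\item[(i)] If $L\ge C\log M$, then $\gamma\le C(\log M)/L$.
\item[(ii)] We have $\eta\le C\cL\log^{2d}(eL)/(\kappa L)$. In particular, if $d=1$, then $\cE(k)\le u|k|$ for all but $C\cL\log^2(eL)$ of the $L$ momenta.
\item[(iii)] For $n\ge1$ we have $E_n-E_0\le C(n^{1/d}+\cL)/L$ whenever the right side is at most $1$.
\end{enumerate}
\end{cor}

Up to the level $q-1$, the dependence on $\gamma$ in (iii) can be removed.

\begin{thm}\label{thm:q}
Assume H1--H4. Then, whenever the right side is at most $1$,
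\[
E_{q-1}-E_0\le C\,\frac{q^{1/d}+\log M}{L}.
\]
\end{thm}

Any direction can play the role of the first one, so these results apply unless every $L_j$ divides $Q$. In that remaining case there is no bound. Adding an integer to $\rho_0$, we may take $0\le Q<|\T|$.

\begin{thm}\label{thm:converse}
Let $d\ge2$ and $L\ge3$, and let $0\le Q<|\T|$ be divisible by each $L_j$. There is a model satisfying H1 and H2, with $R$, $\|h_0\|$, and $\|\rho_0\|$ bounded in terms of $d$ alone, whose ground state on the full Hilbert space is unique, has charge $Q$, and is separated from the rest of the spectrum by at least $1/(8d)$.
\end{thm}

These models satisfy H3 with $\mu$, $v$, and $M/|\T|$ depending only on $d$. Their interaction and the dimension of their cells depend on $\T$.

\subsection{Structure of the proof}\label{sec:structure}

Dividing $H$ by $v$ changes $M$ by at most a constant factor, so in the proofs we take $v=1$. Decreasing $u$ enlarges the exceptional set, so we may write $u=1+4\delta$ with $0<\delta\le1/4$. Constant factors will be absorbed in $M^C$. Every gap is at most $2\|H\|\le2M^2$, so a bound such as (\ref{eq:main}) is trivial when its exponent is bounded.

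We treat the $p$ lowest states together. Put
\[
\omega_{ab}=E_a-E_b,\qquad k_{ab}=k_a-k_b,\qquad m_{ab}=\omega_{ab}|\langle\psi_a,\rho_0\psi_b\rangle|^2.
\]
Call $k$ \emph{exceptional for $b$} if $m_{ab}=0$ whenever $k_{ab}=\pm k$ and $|\omega_{ab}|\le u|k|$. For $b=0$ and $\gamma>0$ this is the previous definition. Cubes will be half-open and parallel to the axes.

\begin{prop}\label{prop:key}
There is a small constant $c_0>0$ with the following property. Suppose that $p\nu\notin\Z$ and $g=E_p-E_{p-1}>0$. Let $0<\eta\le1$, $0<\kappa\le\pi$, and
\[
\Theta=\log(e/\eta),\qquad r=c_0\Theta^{-d/2}.
\]
Let $\cC\subset\R^d$ be a cube of side $r\kappa$ that meets $\{\kappa/2\le|k|\le\kappa\}$. If, for each $b<p$, at least a fraction $\eta$ of the momenta in $\cC$ are exceptional for $b$, then
\[
g\le(pM)^C\exp\big(-c\,\eta\kappa L\,\Theta^{-(3d-1)/2}\big).
\]
\end{prop}

The proof compares two estimates on the positive measure $\sigma$ that assigns the weights $m_{ab}$, $b<p\le a$, to the points $\pm(k_{ab},\omega_{ab})$. In Section~\ref{sec:twist} a twist argument shows that $\sigma$ has appreciable mass near the origin unless $g$ is very small. This is the only place where H4 is used. In Section~\ref{sec:prop} we show that exceptional momenta make this mass exponentially small. Interpolation first shows that $\sigma$ is small on a thin column above $\cC$. The smallness then spreads to the double cone spanned by the column, and this cone contains the origin because $u>v$. Theorem~\ref{thm:converse} is proved in Section~\ref{sec:converse}, and Section~\ref{sec:aux} contains two lemmas on analytic functions.

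\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Theta=\log(e/\eta)$. We may assume that $\eta\kappa L$ exceeds a large constant. The number of momenta in the ball of radius $\kappa$ is comparable to $\kappa^d|\T|$ when $\kappa L\ge1$. Hence, for a small constant $c_1$, at least half of the exceptional momenta in this ball have $|k|>c_1\eta\kappa$. They lie in at most $C\Theta$ dyadic shells. One of these, with outer radius $\kappa'\in[c_1\eta\kappa,\kappa]$, contains at least $c\eta\kappa^d|\T|/\Theta$ of them.

Put $\eta'=c_2\eta\kappa/(\Theta\kappa')$, where $c_2\le c_1$ is small. Then $\eta'\le1$ and $\Theta'=\log(e/\eta')\le C\Theta$. Partition $\R^d$ into cubes of side $c_0(\Theta')^{-d/2}\kappa'$. The cubes meeting the shell contain at most $C(\kappa')^d|\T|$ momenta in all. In one of them the exceptional fraction is therefore at least $c\eta(\kappa/\kappa')^d/\Theta\ge\eta'$. Proposition~\ref{prop:key}, applied with $p=1$, $\eta'$, and $\kappa'$, gives $\gamma\le M^C\exp(-c\eta\kappa L\Theta^{-(3d+1)/2})$. Finally, $(3d+1)/2\le2d$.
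\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The theorem gives
\begin{equation}\label{eq:eta}
\eta\kappa L\le C\cL\log^{2d}(e/\eta).
\end{equation}
For (i) we may assume $\gamma\ge1/L$, so that $\cL\le2\log M$. If $\kappa=\min(\pi,\gamma/(2u))$, then $\eta=1$ and $\kappa L\le C\log M$. The assumption on $L$ rules out $\kappa=\pi$. Part (ii) follows from (\ref{eq:eta}) if $\eta\ge1/L$, and is trivial otherwise. For (iii), take $\kappa=C_1(n^{1/d}+\cL)/L$ with $C_1$ large. Then $\eta<1/2$, so at least $2n$ momenta in the ball are not exceptional. An eigenvector accounts for at most two of them, whence $E_n-E_0\le u\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Take $u=2$ and $\kappa=C_1(q^{1/d}+\log M)/L\le1$ with $C_1$ large. Suppose that $E_{q-1}-E_0>5\kappa$. Consider the successive gaps up to the first level above $E_0+\kappa$. The largest of them provides $1\le p<q$ with
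\[
E_{p-1}\le E_0+\kappa,\qquad g=E_p-E_{p-1}\ge\kappa/q\ge M^{-2}.
\]
Note that $p\nu\notin\Z$. Let $\cC\subset\{|k|\le2\kappa\}$ be a cube as in Proposition~\ref{prop:key}, with $\eta=1/2$. It contains at least $4q$ momenta. For $b<p$, at most $2q$ of them fail to be exceptional for $b$, because fewer than $q$ levels are less than or equal to $E_b+4\kappa$. Thus $M^{-2}\le M^Ce^{-c\kappa L}$, which is false for large $C_1$.
\end{proof}

\subsection{Examples}

For the models of \cite{NS} on $[1,L]\times V_L$, take $d=1$, let the cells be the cross-sections, and put $\rho_n=\frac12+\sum_{y\in V_L}S^3_{(n,y)}$. Then $M\le L^C$, and the ground state has $\nu=1/2$. Corollary~\ref{cor:main}(i) is (\ref{eq:NS}), without the reality assumption of \cite{NS}. Moreover, if $\gamma\ge L^{-K}$ for some fixed $K$, then $\cE(k)\le u|k|$ with $O(\log^3L)$ exceptions, and $E_n-E_0=O((n+\log L)/L)$ for $n\le cL$. This applies to the half-integer spin Heisenberg antiferromagnet with even length and odd cross-section, including any frustrating finite-range couplings.

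The XY chain, $H=-\sum_x(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})$ with spin $1/2$ and $\rho_x=S^3_x+\frac12$, shows that the velocity is optimal. Let $L\equiv2\pmod4$ and $Q=L/2$. The model consists of free fermions with dispersion $-\cos k$ \cite{LSM}, and $\gamma=2\sin(\pi/L)$. A state with particles and holes at momenta $\xi_1,\dots,\xi_{2n}$ has excitation energy $\sum_i|\sin(\xi_i-\pi/2)|$ and relative momentum $k=\sum_i\pm(\xi_i-\pi/2)$. Therefore $\cE(k)\ge|\sin k|$.

On the other hand, H3 holds for this chain with $v=(\sinh\mu)/\mu$, for every $\mu>0$. Indeed, conjugation by $e^{\mu x}$ bounds the one-particle propagator of an open chain by $e^{-\mu|x-y|+|t|\sinh\mu}$. A local charge-conserving observable is an even polynomial in nearby fermions. Duhamel's formula, which compares the ring with the open chain $\{|x|<r\}$, then gives H3. Since $v\to1$ as $\mu\to0$, the condition $u>v$ cannot be replaced by $u>\theta v$ for any $\theta<1$.

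To test Corollary~\ref{cor:main}(iii), add a staggered field of strength $0<m\le1$, use an even number $L$ of two-site cells, and let $Q=L+1$. The bands are $\pm(m^2+\cos^2(k/2))^{1/2}$, and the ground state has one particle in the upper band. At most $1+CmL$ levels lie below $E_0+m$. For $2\le n\le L$ and $m=cn/L$ we get $E_n-E_0\ge cn/L$, while $\gamma\ge cL^{-2}$. Thus (iii) has the correct order for $d=1$ and $n\ge\log L$.

Finally, apply Theorem~\ref{thm:converse} to the $L\times L$ torus with $L$ even and $Q=L^2/2$, and set $S^3_x=\rho_x-\frac12$. The resulting Hamiltonian is real and invariant under all translations. Every $S^3_x$ has half-integer eigenvalues, and the unique ground state has $\sum_xS^3_x=0$. The gap is nevertheless at least $1/16$.

\subsection{Generalizations}

We have not proved the dispersion bound at every non-zero momentum. With the definition (\ref{eq:edge}) this would be false: if the charge of the even sublattice of a chain is conserved, then $k=\pi$ is exceptional. We do not know whether exceptions with $|k|\ge C\cL/L$ can persist when the matrix element is dropped from (\ref{eq:edge}). Nor do we claim that the power of the logarithm in (\ref{eq:main}) is optimal.

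Theorem~\ref{thm:converse} does not address Hastings' conjecture for a fixed on-site dimension. It shows that a proof of the conjecture has to use more than the range and the norms of the interaction and the charge.

\section{Construction of the spectral measure}\label{sec:measure}

In Sections~\ref{sec:measure}--\ref{sec:prop}, $p$ and $g$ are as in Proposition~\ref{prop:key}. Define
\[
\sigma_b=\sum_am_{ab}\big(\delta_{(k_{ab},\omega_{ab})}+\delta_{(-k_{ab},-\omega_{ab})}\big),\qquad\sigma=\sum_{b<p}\sigma_b.
\]
Each $\sigma_b$ is a signed measure of total variation at most $M^C$. Since $m_{ba}=-m_{ab}$, the terms with $a<p$ cancel in $\sigma$. The remaining terms have $\omega_{ab}\ge g$, so $\sigma$ is positive.

From
\begin{equation}\label{eq:matrix}
\langle\psi_a,\alpha_t(\rho_x)\psi_b\rangle=e^{i\omega_{ab}t-ik_{ab}\cdot x}\langle\psi_a,\rho_0\psi_b\rangle
\end{equation}
we obtain
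\[
F_b(x,t):=\int e^{ik\cdot x-i\omega t}\,d\sigma_b(k,\omega)=\big\langle\psi_b,[\alpha_t(\rho_x),[H,\rho_0]]\psi_b\big\rangle.
\]
Condition H3, with $A=[H,\rho_0]$ and $B=\rho_x$, gives $|F_b(x,t)|\le M^C\min(1,e^{-\mu(|x|-|t|)})$. Hence
\begin{equation}\label{eq:cone}
|F_b(x,t)|\le M^Ce^{-y(|x|-|t|)}\qquad(0\le y\le\mu).
\end{equation}
When we integrate over subsets of $\R^d\times\R$, we extend $\sigma$ periodically in $k$. We write
\[
B_\varepsilon=\{(k,\omega)\in\R^d\times\R:\ |k|\le\varepsilon,\ |\omega|\le\varepsilon\}.
\]

\section{Spectral weight near the origin}\label{sec:twist}

The next estimate adapts the twists of Hastings \cite{H04,H05}. The use of a dressed charge and of a determinant is taken from \cite{BBDF1,BBDF2}. Here the charge is averaged in space as well as in time, and the averaging scale is unrelated to $g$. Exponential clustering is then unavailable, and an energy comparison takes its place.

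\begin{thm}\label{thm:twist}
For $0<\varepsilon\le1$ we have $g^2\le(pM)^C\big(\sigma(B_\varepsilon)+e^{-c\varepsilon L}\big)$.
\end{thm}

In the proof we may assume that $\varepsilon L$ exceeds a large constant.

\subsection{The averaged charge}

Let $Q_n=\sum_{x_1=n}\rho_x$ and $Q_{[m,n]}=Q_m+\dots+Q_n$. The current
\[
J_n=\sum_{x:\ n-R\le x_1<n+R}i\,[h_x,Q_{[n,x_1+R]}]
\]
satisfies $i[H,Q_n]=J_n-J_{n+1}$, by H2. Each of its terms is supported within distance $R$ of $x$ and commutes with the total charge.

Put $m=\lfloor\varepsilon L/400\rfloor$. Let $t$ be a sum of $m$ random variables uniform on $[-2/\varepsilon,2/\varepsilon]$, and let $j$ be a sum of $m$ random variables uniform on $\{0,\dots,\lceil2\pi/\varepsilon\rceil-1\}$, all independent. Then $|t|\le L/200$ and $0\le j\le L/50$. Moreover,
\begin{equation}\label{eq:filter}
|\mathbb Ee^{i\omega t}|\le2^{-m}\quad(|\omega|\ge\varepsilon),\qquad|\mathbb Ee^{i\xi j}|\le2^{-m}\quad(\varepsilon\le|\xi|\le\pi).
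\end{equation}
The averaged charge can be written as
\[
\mathbb E\,\alpha_t(Q_{n+j})=Q_n+K_n-K_{n+1},\qquad K_n=\mathbb E\Big(\int_0^t\alpha_s(J_{n+j})\,ds-\sum_{l=0}^{j-1}Q_{n+l}\Big).
\]

Let $\ell=\lfloor L/10\rfloor$, and let $K_n'$ be the normalized partial trace of $K_n$ over the complement of the slab $\{|x_1-n|\le\ell\}$. This partial trace is an average over conjugations by unitaries supported in the complement. Applying H3 to each term of the current gives
\begin{equation}\label{eq:local}
\|K_n-K_n'\|\le M^Ce^{-cL}.
\end{equation}
The operators $K_n'$ are self-adjoint translates of one another. Each commutes with the total charge, and hence with the charge of its slab.

Let $n$ be either $\lfloor L_1/2\rfloor$ or $\lfloor L_1/2\rfloor+1$, and define
\[
\bar A=\sum_{l=0}^{n-1}\mathbb E\,\alpha_t(Q_{l+j})=Q_{[0,n-1]}+K_0-K_n,\qquad A=Q_{[0,n-1]}+K_0'-K_n'.
\]
Let $P$ project onto the span of $\psi_0,\dots,\psi_{p-1}$. By translation invariance,
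\begin{equation}\label{eq:trace}
\Tr P\bar A=np\nu.
\end{equation}
For an operator $Y$ on $\mathcal H_Q$, let $\Delta(Y)$ be the Hilbert-Schmidt norm of $(1-P)YP$.

Let $b<p\le a$. By (\ref{eq:matrix}), $\langle\psi_a,\bar A\psi_b\rangle$ vanishes unless $k_{ab}$ points in the first direction, and its modulus is at most $|\T||\langle\psi_a,\rho_0\psi_b\rangle|$. If $(k_{ab},\omega_{ab})\notin B_\varepsilon$, then (\ref{eq:filter}) gives an additional factor $2^{-m}$. Otherwise we use $|\langle\psi_a,\rho_0\psi_b\rangle|^2\le m_{ab}/g$. Together with (\ref{eq:local}) and $g\le2M^2$, this yields
\begin{equation}\label{eq:DA}
\Delta(A)^2\le pM^CX/g,\qquad X:=\sigma(B_\varepsilon)+e^{-c\varepsilon L}.
\end{equation}

\subsection{The twist}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
The unitary $W_l=\exp(2\pi i(Q_{[l,l+\ell]}+K_l'))$ is supported in the slab around $l$. The three terms of
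\[
A=(Q_{[0,\ell]}+K_0')+Q_{[\ell+1,n+\ell]}-(Q_{[n,n+\ell]}+K_n')
\]
commute, since $[\ell+1,n+\ell]$ contains the slab around $n$ and misses the slab around $0$. The middle term has integer spectrum. Therefore $U:=e^{2\pi iA}=W_0W_n^*$. No $h_x$ meets both slabs, so
\begin{equation}\label{eq:split}
U^*HU-H=(W_0^*HW_0-H)+(W_nHW_n^*-H).
\end{equation}

Every unitary $W$ on $\mathcal H_Q$ satisfies
\begin{equation}\label{eq:energy}
g\,\Delta(W)^2\le\Tr P(W^*HW-H)\le2\|H\|\,\Delta(W)^2.
\end{equation}
Indeed, with $P'=WPW^*$, the middle expression is $\Tr H(1-P)P'(1-P)-\Tr HP(1-P')P$. The two operators multiplying $H$ are positive, and each has trace $\Delta(W)^2$.

Duhamel's formula for $[e^{2\pi iA},P]$ gives $\Delta(U)\le C\Delta(A)$. By (\ref{eq:energy}), both terms on the right of (\ref{eq:split}) have non-negative trace against $P$. Consequently,
\begin{equation}\label{eq:DW}
\Delta(W_n^*)^2\le M^C\Delta(A)^2/g\le pM^CX/g^2.
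\end{equation}

We now restrict to the range of $P$. There $PUP$ is within $\Delta(W_n^*)$ of $(PW_0P)(PW_n^*P)$ in norm. Comparing $A$ with its block-diagonal part shows that it is also within $2\pi\Delta(A)$ of $e^{2\pi iPAP}$. Translation invariance gives $\det PW_nP=\det PW_0P$. For contractions on a $p$-dimensional space, $|\det Y-\det Y'|\le p\|Y-Y'\|$. Using (\ref{eq:local})--(\ref{eq:DA}) and (\ref{eq:DW}), we obtain
\[
\Big|e^{2\pi inp\nu}-|\det PW_0P|^2\Big|\le(pM)^CX^{1/2}/g.
\]
This holds for two consecutive values of $n$, with the same $W_0$. Hence $|e^{2\pi ip\nu}-1|\le(pM)^CX^{1/2}/g$. As $p\nu$ belongs to $L_1^{-1}\Z\setminus\Z$, the left side is at least $4/L_1\ge4/M$.
\end{proof}

\section{Propagation of smallness}\label{sec:prop}

Assume the hypotheses of Proposition~\ref{prop:key}. We may suppose that $n:=r\kappa L/(2\pi)\ge1$, since otherwise its conclusion is trivial. Let $k_*$ be the center of $\cC$ and $\kappa_*$ its Euclidean length. If $c_0$ is small, then $\kappa/4\le\kappa_*\le2\kappa$, and every momentum $k\in\cC$ satisfies $u|k|\ge(1+3\delta)\kappa_*$. Put
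\[
J=[-(1+2\delta)\kappa_*,\,(1+2\delta)\kappa_*].
\]

\subsection{From exceptional momenta to a column}

\begin{lem}\label{lem:column}
If $c_0$ is small enough, then $\sigma(\cC\times J)\le pM^Ce^{-D}$, where $D=c\,\eta r\kappa L\,\Theta^{1-d}$.
\end{lem}

\begin{proof}
Let $w=\eta\Theta n$ and $\lambda=32w/(\delta\kappa)^2$. For $b<p$, $\omega\in J$, and $k\in\mathbb C^d$, define
\[
G_b(k,\omega)=\frac1{|\T|\sqrt{2\pi\lambda}}\sum_{x\in\T}\int_\R F_b(x,t)e^{-ik\cdot x+i\omega t}e^{-t^2/(2\lambda)}\,dt,
\]
using a shortest representative of each $x$. This function is entire in $k$. By (\ref{eq:cone}),
\begin{equation}\label{eq:growth}
|G_b(k,\omega)|\le M^Ce^{\lambda|\im k|^2/2}\qquad(|\im k|\le\mu).
\end{equation}
If $k$ is a momentum, then
\begin{equation}\label{eq:lattice}
G_b(k,\omega)=\int_{\{k\}\times\R}e^{-\lambda(\omega-\omega')^2/2}\,d\sigma_b(k',\omega').
\end{equation}
If $k\in\cC$ is exceptional for $b$, only frequencies with $|\omega-\omega'|\ge\delta\kappa/4$ contribute, so $|G_b(k,\omega)|\le M^Ce^{-w}$.

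Consider $z\mapsto G_b(k_*+r\kappa z,\omega)$. For small $c_0$, (\ref{eq:growth}) bounds it by $M^C\exp(256dr^2w/\delta^2)$ on the polydisc $\{|z_j|\le4\}$. Lemma~\ref{lem:remez} now shows that, for all $k\in\cC$,
\[
|G_b(k,\omega)|\le M^C\exp\big((256d\,c_0^2/\delta^2-c_d)\,w\,\Theta^{-d}\big)\le M^Ce^{-D},
\]
provided that $512d\,c_0^2\le c_d\delta^2$.

Sum (\ref{eq:lattice}) over $b<p$. Since $\sigma$ is positive, the set $\{k\}\times[\omega-\lambda^{-1/2},\omega+\lambda^{-1/2}]$ has measure at most $pM^Ce^{-D}$. There are at most $M$ momenta in $\cC$, and $J$ is covered by at most $1+C\sqrt w\le M^C$ such intervals.
\end{proof}

As $\eta=e^{1-\Theta}\le Cr$, we may decrease the constant in $D$ so that $D\le r^2\kappa L$.

\subsection{From the column to the origin}

The next lemma is a quantitative lattice analogue, for positive measures, of the double cone theorem of Vladimirov and Borchers \cite{V,B}. The use of locality to constrain an energy-momentum spectrum in this way comes from quantum field theory; see \cite{BB}. The analyticity of retarded functions implied by Lieb-Robinson bounds is discussed in \cite{De}.

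\begin{lem}\label{lem:double}
If $c_0$ is small enough, there is a constant $0<c_3\le1/\pi$ such that
\[
\sigma(B_{c_3\kappa})\le pM^Ce^{-cD/\log(1/r)}.
\]
\end{lem}

\begin{proof}
We first smooth the measure. Now let $\lambda=L/(8\kappa)$, and set
\[
S(k,\omega)=\int_{\R^d\times\R}e^{-\lambda(|k-k'|^2+(\omega-\omega')^2)/2}\,d\sigma(k',\omega')\ge0.
\]
Extend $F=\sum_{b<p}F_b$ periodically to $\Z^d\times\R$. Poisson summation gives
\[
S(k,\omega)=(2\pi\lambda)^{-(d+1)/2}\sum_{x\in\Z^d}\int_\R F(x,t)e^{-ik\cdot x+i\omega t}e^{-(|x|^2+t^2)/(2\lambda)}\,dt.
\]
Write $S=S_++S_-$ according to the sign of $t$. Both terms are entire, and
\begin{equation}\label{eq:tube}
|S_\pm(k,\omega)|\le pM^C\qquad\text{if }\ |\im k|\le\min(\mu,\kappa,\pm\im\omega).
\end{equation}
In fact the integrand is then at most $pM^Ce^{-(|x|^2+t^2)/(4\lambda)}$. For $|x|<L/2$ this follows from (\ref{eq:cone}). For $|x|\ge L/2$ it follows from $|F|\le pM^C$ and $\kappa|x|\le|x|^2/(4\lambda)$.

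Put $E=(1+\delta)\kappa_*\le3\kappa$. If $c_0\le\delta$, a real point with $|k-k_*|\le r\kappa/4$ and $|\omega|\le E$ has distance at least $r\kappa/4$ from the complement of $\cC\times J$. At such points Lemma~\ref{lem:column} gives
\begin{equation}\label{eq:small}
S(k,\omega)\le\sigma(\cC\times J)+pM^Ce^{-cr^2\kappa L}\le pM^Ce^{-cD}.
\end{equation}

Next we integrate $S$ along curves joining $(k_*,-E)$ to $(k_*,E)$. Let $\tau=\delta/4$ and
\[
\beta(z)=\sqrt{1+\tau^2}-\sqrt{z^2+\tau^2}\qquad(|\im z|<\tau),
\]
with the principal square root. For real $|z|\le1$ we have $\max(0,1-\tau-|z|)\le\beta(z)\le1$. In the whole strip,
\begin{equation}\label{eq:beta}
|\im\beta(z)|\le|\im z|,\qquad|\beta(z)|\le|1-z^2|.
\end{equation}
The first inequality follows from the identity $2(\im\zeta)^2=|\zeta^2|-\re(\zeta^2)$. The second follows on multiplying $\beta$ by the sum of the two roots, whose real part exceeds $1$. Define the entire function
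\[
I(s)=\int_{-1}^1S\big(k_*-E\beta(z)s,\,Ez\big)\,dz\qquad(s\in\mathbb C^d).
\]
By (\ref{eq:small}), $I(s)\le pM^Ce^{-cD}$ for real $s$ with $|s|\le r/12$.

Let $\theta=\min(\tau/2,\mu/(3\pi))$. In the contribution of $S_\pm$ to $I$, move the path of integration to $z=\xi\pm i\theta(1-\xi^2)$, $-1\le\xi\le1$. On these paths $|1-z^2|\le2|\im z|/\theta$ and $E|\im z|\le\min(\mu,\kappa)$. Suppose that
\begin{equation}\label{eq:region}
|\re s|\le1-\tau/2,\qquad|\im s|\le\theta\tau/4.
\end{equation}
Then (\ref{eq:beta}) gives
\[
|\im(\beta(z)s)|\le|\im\beta(z)||\re s|+|\beta(z)||\im s|\le|\im z|.
\]
Thus (\ref{eq:tube}) applies, and $|I(s)|\le pM^C$ on the set (\ref{eq:region}). Apply Lemma~\ref{lem:slit} to $\zeta\mapsto I(\zeta e)$, divided by its bound $pM^C$, for each real unit vector $e$. We find
\begin{equation}\label{eq:I}
I(s)\le pM^Ce^{-cD/\log(1/r)}\qquad(s\in\R^d,\ |s|\le1-\tau).
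\end{equation}

It remains to check that these curves cover a neighborhood of the origin. A point $(k,\omega)\in B_{2c_3\kappa}$ corresponds to $z=\omega/E$ and $s=(k_*-k)/(E\beta(z))$. Here $|z|\le8c_3$ and
\[
|s|\le\frac{1+8c_3}{(1+4\tau)(1-\tau-8c_3)}.
\]
This is at most $1-\tau$ for small $c_3$, because $(1+4\tau)(1-\tau)^2>1$ for $0<\tau\le1/16$. The Jacobian $E^{d+1}\beta(z)^d$ is bounded and $S\ge0$. Integrating (\ref{eq:I}) over $s$ therefore gives
\[
\int_{B_{2c_3\kappa}}S(k,\omega)\,dk\,d\omega\le pM^Ce^{-cD/\log(1/r)}.
\]
The left side is at least $c\min(\kappa,\lambda^{-1/2})^{d+1}\sigma(B_{c_3\kappa})$. Since $\kappa L\ge1$, the factor in front of $\sigma$ is at least $M^{-C}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Insert Lemma~\ref{lem:double} in Theorem~\ref{thm:twist} with $\varepsilon=c_3\kappa$. Since $\log(1/r)\le C\Theta^{1/2}$, we have $D/\log(1/r)\ge c\,\eta\kappa L\,\Theta^{-(3d-1)/2}$.
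\end{proof}

\section{Necessity of the filling condition}\label{sec:converse}

We start from a toric code \cite{K} with a conserved charge, of the kind studied in \cite{LBKS}. Its ground states are distinguished by the fluxes through the cross-sections. We then add qubits that test these fluxes by local terms. The test is a cyclic version of the Feynman-Kitaev clock \cite{KSV}. A wrong flux frustrates one clock only slightly, and we amplify the effect by using many clocks at once. Gaps are estimated through products of projections, as in \cite{AALV}.

\subsection{A local test for the flux}

Let $X$ be the nearest-neighbor graph of a $(d-1)$-dimensional torus with sides at least $3$. Let $\zeta=e^{2\pi i/m}$ for an integer $m\ge1$, and let $z=(z_j)_{j\in X}$ be a family of powers of $\zeta$.

\begin{lem}\label{lem:test}
One can attach a finite-dimensional space to each $j\in X$, and find a translation covariant family of projections $\mathbf P_j(z_j)$ acting on $j$ and its neighbors, with the following properties.
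\begin{enumerate}
\item[(a)] The spectrum of $\sum_j(1-\mathbf P_j(z_j))$ lies in $\{0\}\cup[1/(8d),\infty)$. Its kernel is spanned by a vector $\Phi(z)\ne0$ if $\prod_jz_j=1$, and is trivial otherwise.
\item[(b)] For adjacent $i,j$ there is a diagonal unitary $G_{ij}$, acting on $i$ and $j$, with $G_{ij}^m=1$. These unitaries are translation covariant and independent of $z$. If $z'$ is obtained from $z$ by multiplying $z_i$ by $\zeta$ and $z_j$ by $\zeta^{-1}$, then $G_{ij}\mathbf P_l(z_l)G_{ij}^*=\mathbf P_l(z_l')$ for all $l$, and $G_{ij}\Phi(z)=\Phi(z')$.
\end{enumerate}
\end{lem}

\begin{proof}
We first describe one clock. Number the vertices $1,\dots,n$ along a Hamiltonian cycle, and put a qubit $s_j$ at each vertex. A configuration has \emph{type I at $j$} if all neighbors of $j$ with smaller index have the value $1$ and all neighbors with larger index have the value $0$. \emph{Type II} is defined by exchanging $0$ and $1$. Let $\theta>0$. The projection $P_j$ is diagonal in the neighbors of $j$. Given their values, it projects the qubit $j$ onto the span of
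\[
\begin{array}{ll}
|0\rangle+\theta z_j|1\rangle&\text{for type I},\\
|1\rangle+\theta|0\rangle&\text{for type II and }j<n,\\
|0\rangle+\theta^{2n-1}|1\rangle&\text{for type II and }j=n.
\end{array}
\]
In all other cases it imposes $s_j=s_{j+1}$ if $j<n$, and is the identity if $j=n$.

Consider the configurations $c_t=1^t0^{n-t}$ and $c_{n+t}=0^t1^{n-t}$ for $0\le t\le n$, so that $c_{2n}=c_0$. Inspection of the two neighbors of $j$ on the cycle shows that, among these, exactly $c_{j-1},c_j$ have type I at $j$, and exactly $c_{n+j-1},c_{n+j}$ have type II. All the others are fixed by $P_j$. Thus their span $\mathcal V$ is invariant. A vector $\sum_{t<2n}a_t|c_t\rangle$ is fixed by every $P_j$ precisely when
\[
a_j=\theta z_ja_{j-1}\ \ (1\le j\le n),\qquad a_{n+j}=\theta a_{n+j-1}\ \ (1\le j<n),\qquad a_{2n-1}=\theta^{2n-1}a_0.
\]
These equations have a non-zero solution if and only if $\prod_jz_j=1$. In that case let $\phi(z)$ be the unique solution with $a_0=1$.

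Color $X$ with $2d$ colors so that neighbors have different colors. Projections of the same color commute. Let $\Pi$ be the product of all the $P_j$, ordered by color. As $\theta\to0$, $P_j$ tends to the constraint $s_j=s_{j+1}$ for $j<n$, and $P_n$ tends to a diagonal projection that allows $0^n$ and excludes $1^n$. We can therefore fix $\theta$ so small that, for every $z$, $\Pi$ is within $1/4$ of $|c_0\rangle\langle c_0|$. We require the same of the projection $P_\phi$ onto $\phi(z)$, when that vector exists.

Then no non-zero vector in $\mathcal V^\perp$ is fixed by all the $P_j$. If $\prod_jz_j=1$, the vector $\phi(z)$ is fixed by $\Pi$ and $\Pi^*$, and $\|\Pi-P_\phi\|\le1/2$. Otherwise there is no common fixed vector, so $\|\Pi\|<1$.

Now take $N$ independent clocks for each translate of the numbering, with a common coloring and a common small $\theta$. Let $\mathbf P_j$, $\mathbf\Pi$, and $\Phi(z)$ be the tensor products over all clocks. Labeling the qubits at $j$ by the position of the translate relative to $j$ makes the family $\mathbf P_j$ translation covariant. There are finitely many $z$, so we can choose $N$ such that $\|\mathbf\Pi\|\le1/2$ whenever $\prod_jz_j\ne1$. If $\prod_jz_j=1$, then $\mathbf\Pi$ has norm at most $1/2$ on $\Phi(z)^\perp$, whatever the value of $N$.

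Let $\psi$ be a unit vector, orthogonal to $\Phi(z)$ in the latter case. Let $\mathbf\Pi_c$ be the product of the $\mathbf P_j$ of color $c$. Then
\[
\frac14\le\|\psi-\mathbf\Pi\psi\|^2\le\Big(\sum_c\|(1-\mathbf\Pi_c)\psi\|\Big)^2\le2d\sum_j\langle\psi,(1-\mathbf P_j)\psi\rangle.
\]
This proves (a).

For one clock and adjacent $i<j$, let $G_{ij}$ multiply by $\zeta$ when $(s_i,s_j)=(1,0)$ and by $1$ otherwise. Let $G_{ji}=G_{ij}^*$. For type I at $i$ we have $s_j=0$, so conjugation replaces $z_i$ by $\zeta z_i$. For type I at $j$ we have $s_i=1$, so it replaces $z_j$ by $\zeta^{-1}z_j$. The remaining blocks of $P_i$ and $P_j$, and all other $P_l$, are unchanged. As $G_{ij}$ fixes $|c_0\rangle$, it maps $\phi(z)$ to $\phi(z')$. Taking the tensor product over the clocks proves (b).
\end{proof}

\subsection{The Hamiltonian}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $Q/|\T|=a/m$ in lowest terms, with $0\le a<m$. The cell $x$ contains a spin with values $\rho_x\in\{-d,\dots,d\}$. For each $j$ it also contains a spin $f_{x,j}\in\{0,\dots,m-1\}$, associated with the link from $x$ to $x+e_j$. Let $A_x$ be the projection onto the configurations satisfying the integer equation
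\begin{equation}\label{eq:gauss}
m\rho_x=a-\dv f(x),\qquad\dv f(x)=\sum_j(f_{x,j}-f_{x-e_j,j}).
\end{equation}
It has a solution $\rho_x\in\{-d,\dots,d\}$ exactly when $\dv f(x)\equiv a\pmod m$. If it holds everywhere, the total charge is $a|\T|/m=Q$.

A \emph{cut} is the set of links $(x,j)$ with given $j$ and $x_j$. It is a $(d-1)$-dimensional torus, and its \emph{flux} is the sum of $f$ over it, modulo $m$. To each cut attach the system of Lemma~\ref{lem:test}, with $z_{x,j}=\zeta^{f_{x,j}}$, making the same choices for parallel cuts. This gives a projection $\mathbf P_{x,j}$ for every link.

For a plaquette $\pi$, let $B_\pi$ vanish unless (\ref{eq:gauss}) holds at its four corners. On that subspace $B_\pi$ does three things. It adds the oriented boundary $\partial\pi$ to $f$, modulo $m$. It adjusts the four corner charges so that (\ref{eq:gauss}) still holds. Finally, each pair of opposite sides of $\pi$ consists of adjacent links $i,j$ in one cut, on which $f$ is raised and lowered respectively, and $B_\pi$ applies $G_{ij}$ for both pairs.

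The sum of $\dv f$ over the four corners does not change, so $B_\pi$ conserves the total charge. On its subspace $B_\pi$ is unitary and its $m$th power is the identity. Hence $\bar B_\pi=m^{-1}\sum_{l=1}^mB_\pi^l$ is a projection. The $B_\pi$ commute with the $A_x$ and with one another. By Lemma~\ref{lem:test}(b) they commute with every $\mathbf P_{x,j}$. Define
\[
H=\sum_x(1-A_x)+\sum_\pi(1-\bar B_\pi)+\sum_{x,j}(1-\mathbf P_{x,j}).
\]
This Hamiltonian satisfies H1 and H2 with the stated bounds. The three sums commute, and so do the contributions of different cuts to the last sum. By Lemma~\ref{lem:test}(a), the spectrum of $H$ lies in $\{0\}\cup[1/(8d),\infty)$.

Call $f$ \emph{admissible} if $\dv f\equiv a\pmod m$ and all its fluxes vanish. The congruence has a solution, since $a|\T|=mQ\equiv0$. For any solution, the fluxes through consecutive cuts in the direction $j$ differ by
\[
a|\T|/L_j=mQ/L_j\equiv0\pmod m.
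\]
Subtracting multiples of straight closed loops therefore produces an admissible field. Two admissible fields differ by a $\Z_m$-valued cycle with vanishing fluxes. The fluxes identify the first homology group of the torus with $\Z_m^d$, so this cycle is a sum of plaquette boundaries.

The common kernel of the first and third sums in $H$ has one basis vector for each admissible $f$. In it the charges are given by (\ref{eq:gauss}), and each cut carries its vector $\Phi(z)$. By Lemma~\ref{lem:test}(b), the $B_\pi$ permute these basis vectors without phases, and we have just seen that they act transitively. Thus $\ker H$ is spanned by the sum of the basis vectors, which has charge $Q$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Interpolation from part of a grid}

The following is a discrete inequality of Remez type, proved by Lagrange interpolation.

\begin{lem}\label{lem:remez}
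Let $n\ge1$, $0<\eta\le1$, $\Theta=\log(e/\eta)$, and $0\le w\le\eta\Theta n$. Let $\Gamma=\Gamma_1\times\dots\times\Gamma_d$, where $\Gamma_j=(a_j+h_j\Z)\cap[-\frac12,\frac12)$ and $0<h_j\le1/n$. Suppose that $G$ is entire, that $|G|\le1$ on $\{|z_j|\le4\text{ for all }j\}$, and that $|G|\le e^{-w}$ at $\eta|\Gamma|$ or more points of $\Gamma$. Then
\[
|G|\le C_d\exp(-c_d\,w\,\Theta^{-d})\qquad\text{on }[-\tfrac12,\tfrac12]^d,
\]
where $C_d\ge1$ and $0<c_d\le1$ depend only on $d$.
\end{lem}

\begin{proof}
Let $d=1$ and $l=\lfloor w/(5\Theta)\rfloor$. We may assume $l\ge1$. The number $N$ of points where $|G|\le e^{-w}$ satisfies $N\ge\eta/(2h_1)\ge l$. Selecting every $\lfloor N/l\rfloor$th one gives $l$ nodes with spacing at least $\eta/(4l)$. On $[-\frac12,\frac12]$ the moduli of their Lagrange polynomials have sum at most
\[
\sum_{i=1}^l\frac{(4l/\eta)^{l-1}}{(i-1)!\,(l-i)!}\le(8e/\eta)^l\le e^{4l\Theta}.
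\]
Hermite's integral formula on $|z|=4$ bounds the interpolation error by $\frac87(\frac27)^l\le e^{-l}$. Thus $|G|\le e^{-w+4l\Theta}+e^{-l}\le2e^{-l}$.

For $d>1$, at least a fraction $\eta/2$ of the values $z_d\in\Gamma_d$ have the property that $|G|\le e^{-w}$ on at least a fraction $\eta/2$ of the corresponding section of $\Gamma$. Apply the induction hypothesis to those sections, with parameters $\eta/2$ and $w/2$. Since $\Theta\le\log(2e/\eta)\le2\Theta$, it gives $|G|\le C_{d-1}e^{-w'}$ on the whole real section, where $w'=2^{-d}c_{d-1}w\Theta^{1-d}\le w/2$. Now apply the case $d=1$ to $G/C_{d-1}$ as a function of $z_d$.
\end{proof}

\subsection{Continuation from a short segment}

\begin{lem}\label{lem:slit}
Let $0<\tau,h\le1/4$, $0<r\le h/8$, and $D\ge0$. Let $f$ be entire, with $|f|\le1$ on the rectangle $\{|\re\zeta|\le1-\tau/2,\ |\im\zeta|\le h\}$ and $|f|\le e^{-D}$ on $[-r,r]$. Then $|f|\le e^{-cD/\log(1/r)}$ on $[-1+\tau,1-\tau]$, where $c>0$ depends only on $\tau$ and $h$.
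\end{lem}

\begin{proof}
Let $\varphi$ be harmonic in the rectangle minus $[-r,r]$, with boundary values $1$ on the segment and $0$ on the sides. Subharmonicity gives $|f|\le e^{-D\varphi}$. The ellipse $|\zeta+\sqrt{\zeta^2-r^2}|=h$, where the root is asymptotic to $\zeta$ at infinity, lies in the rectangle. Inside it the maximum principle gives
\[
\varphi(\zeta)\ge\frac{\log\big(h/|\zeta+\sqrt{\zeta^2-r^2}|\big)}{\log(h/r)}.
\]
Hence $\varphi\ge\log2/\log(1/r)$ on $[-h/4,h/4]$. The intervals $\pm[h/4,1-\tau]$ stay at distance at least $\min(h/8,\tau/2)$ from the segment and from the sides. Harnack's inequality extends the lower bound to them, up to a factor depending only on $\tau$ and $h$.
\end{proof}

\end{document}
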